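\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vLR}{v_{\mathrm{LR}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Ballistic Transport in Gapped Spin Chains]{Ballistic Transport in Gapped Quantum Spin Chains with Applications to the Lieb-Robinson Velocity of Nonintegrable Models}
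\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a translation invariant spin chain with finite-range interactions and a unique gapped ground state propagates signals ballistically, unless its ground state correlations decay faster than every exponential. No small parameter and no exact solution is involved. We deduce that the Lieb-Robinson velocity is strictly positive for Lebesgue almost every spin-$1/2$ XYZ chain in a magnetic field of arbitrary direction, and for the Ising chain in a tilted field whenever its terms do not commute.
\end{abstract}

\maketitle

\section{Introduction}

The Lieb-Robinson bound \cite{LR} confines a local disturbance of a quantum spin chain to a linear light cone. It does not say that the disturbance actually spreads at a linear rate, although in the absence of disorder this is what one expects. Damanik, Lukic, and Yessen \cite{DLY} confirmed the expectation for the periodic anisotropic XY chain. They proved ballistic transport for the associated periodic block Jacobi matrix and deduced a positive lower bound for the Lieb-Robinson velocity. Kachkovskiy \cite{Ka} and Fillman \cite{Fi} did the same for classes of quasi-periodic and limit-periodic XY chains. All of these results rest on the Jordan-Wigner transformation. \textit{Our aim is to prove such lower bounds for interacting chains, where no reduction to free fermions is available.}

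We first fix the setting. Each site of $\Z$ carries a copy of a fixed finite-dimensional Hilbert space. We write $\cA$ for the quasi-local algebra, $\cA_S$ for the observables supported in $S\subset\Z$, and $A_x$ for the translate of $A$ by $x$. We consider
\[
H=\sum_{x\in\Z}h_x,\qquad h_0=h_0^*\in\cA_{\{0,1\}}.
\]
Every periodic finite-range Hamiltonian takes this form after sites are grouped. Let $\tau_t^{(\Lambda)}$ be the dynamics on a finite interval $\Lambda$ and $\tau_t$ its infinite-volume limit. The \textit{Lieb-Robinson velocity} $\vLR$ is the infimum of all $v\ge 0$ for which there are $C,\eta>0$ such that
\begin{equation}\label{eq:vLR}
\norm{[\tau^{(\Lambda)}_t(A),B]}\le C\norm{A}\norm{B}e^{-\eta(d(S_1,S_2)-v|t|)}
\end{equation}
for all $t$, all $\Lambda$, all disjoint intervals $S_1,S_2\subset\Lambda$, and all $A\in\cA_{S_1}$, $B\in\cA_{S_2}$.

We call the chain \textit{ballistic} if there are $v_0>0$ and a local observable $A$ with the following property. For all sufficiently large $|t|$, some $B$ with $\norm{B}\le1$, supported in a finite interval at distance at least $v_0|t|$ from the origin, satisfies
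\begin{equation}\label{eq:ballistic}
\norm{[\tau_t(A),B]}\ge1.
\end{equation}
Since \eqref{eq:vLR} passes to infinite volume, this implies $\vLR\ge v_0>0$.

Up to a rotation and an additive constant, the most general spin-$1/2$ chain whose bond term is symmetric in the two spins is the XYZ chain in a field,
\begin{equation}\label{eq:xyz}
H=-\sum_{x\in\Z}\sum_{a=1}^3\bigl(J_a\sigma^a_x\sigma^a_{x+1}+b_a\sigma^a_x\bigr).
\end{equation}
Apart from the known solvable cases, these chains have no nontrivial local conserved quantities \cite{YCS}.

\begin{thm}\label{thm:xyz}
For Lebesgue almost every $(J_1,J_2,J_3,b_1,b_2,b_3)\in\R^6$, the chain \eqref{eq:xyz} is ballistic. In particular, $\vLR>0$.
\end{thm}

For the Ising chain in a tilted field, a standard model of many body quantum chaos, there is no exceptional set.

\begin{thm}\label{thm:ising}
The chain $H=-\sum_x(J\sigma^3_x\sigma^3_{x+1}+g\sigma^1_x+b\sigma^3_x)$ has $\vLR>0$ if and only if $Jg\neq0$. If $Jgb\ne0$, it is ballistic.
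\end{thm}

Both theorems come from a general result. We call a chain \textit{gapped} if the following two conditions hold.
\begin{enumerate}
\item[(G1)] Among all periodic states exactly one, $\omega$, minimizes the energy per site.
\item[(G2)] There is $\Delta>0$ such that $\omega(A^*[H,A])\ge\Delta\bigl(\omega(A^*A)-|\omega(A)|^2\bigr)$ for all local $A$.
\end{enumerate}
Periodic minimizers are ground states \cite[Section 6.2.7]{BR}, so these conditions hold whenever the infinite chain has a unique ground state with a spectral gap. In the GNS representation $(\cH,\Omega)$ of $\omega$, the dynamics is generated by an operator, also denoted $H$, with kernel $\C\Omega$ and
\[
\Sigma:=\spec(H)\setminus\{0\}\subset[\Delta,\infty).
\]
The \textit{correlation length} $\xi\ge0$ is defined by
\[
e^{-1/\xi}=\sup_{A,B\text{ local}}\ \limsup_{x\to\infty}|\omega(AB_x)-\omega(A)\omega(B)|^{1/x}.
\]
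Thus $\xi=0$ means that all correlations decay faster than every exponential.

\begin{thm}\label{thm:gapped}
Suppose that the chain is gapped and that $\xi>0$.
\begin{enumerate}[{\rm (a)}]
\item The chain is ballistic. In particular, $\vLR>0$.
\item $H$ has absolutely continuous spectrum below $64\norm{h_0}e^{1/\xi}$.
\end{enumerate}
\end{thm}

\begin{remark}
The hypothesis $\xi>0$ cannot be dropped. The classical Ising ferromagnet in a nonzero longitudinal field is gapped and has $\vLR=0$. As in \cite{DLY}, the lower bound $v_0$ is a group velocity: it can be any number smaller than the slope of an isolated band of $H$. Theorem~\ref{thm:gapped} may be viewed as a counterpart to the exponential clustering theorem \cite{HK,NS}, which bounds $\xi$ from above in terms of a Lieb-Robinson bound and the gap.
\end{remark}

For interacting chains, a lower bound on $\vLR$ is available whenever a nonconstant one-particle band is known. This happens if a conserved magnetization makes the one-magnon problem solvable, or in perturbative regimes such as strong fields \cite{Po,Ya}. Bachmann, Dybalski, and Naaijkens \cite{BDN} assume that such a band exists and relate its slope to the Lieb-Robinson velocity. We know of no earlier lower bound of the generality of Theorems~\ref{thm:xyz}--\ref{thm:gapped}.

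The main difficulty is to exclude flat bands. In \cite{DLY} this is done by counting solutions of a finite-dimensional recursion, an argument with no many body analogue. We do not try to show that any particular band disperses. We show instead that if all isolated bands are flat, then $\Sigma$ is countable, and that a countable spectrum forces $\xi=0$. The second step is modeled on the subharmonicity of the Lyapunov exponent \cite{CS} and its consequence that the spectrum of an ergodic Jacobi matrix has positive capacity.

Section~\ref{sec:reduction} is preparatory and provides a substitute for the Jordan-Wigner transformation. Theorem~\ref{thm:gapped} is proved in Section~\ref{sec:ballistic}. In Section~\ref{sec:xyz} we verify its hypotheses by means of the Lee-Yang theorem and obtain Theorems~\ref{thm:xyz} and \ref{thm:ising}.

\section{Reduction of a Gapped Chain to a Periodic Block Matrix}\label{sec:reduction}

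In this section and the next the chain is gapped. The letters $C,c$ denote positive constants that may change from line to line. For a state or unit vector $\psi$, we write $\psi_S$ for its restriction to $\cA_S$.

\subsection{Locality and Clustering}

We use four known results.

\smallskip
\noindent(i) \textit{The Lieb-Robinson bound} (see the series in the proof of \cite[Theorem 2.1]{NS}). If $A$ is supported in a finite interval and $B$ at distance $r\ge1$ from it, then
\begin{equation}\label{eq:LR}
\norm{[\tau_t(A),B]}\le2\norm{A}\norm{B}\sum_{n\ge r}\frac{(K|t|)^n}{n!},\qquad K=4\norm{h_0}.
\end{equation}
Averaging over the unitaries outside a region turns a commutator bound of this kind into an approximation by observables supported in that region, without increasing norms \cite[Section 3]{NS}.

\smallskip
\noindent(ii) \textit{Exponential clustering} \cite[Theorem 4.1]{NS}. For $A\in\cA_{(-\infty,x)}$ and $B\in\cA_{[x+r,\infty)}$,
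\[
|\omega(AB)-\omega(A)\omega(B)|\le Ce^{-cr}\norm{A}\norm{B}.
\]

\noindent(iii) \textit{The split property} \cite{Ma}. The state $\omega$ is pure, and for each $x$ we have $\cH=\cH_{<x}\otimes\cH_{\ge x}$, where the two half-chain algebras act irreducibly on the two factors. By the Kaplansky density theorem, (ii) extends to $A\in B(\cH_{<x})$ and $B\in B(\cH_{\ge x+r})$.

\smallskip
\noindent(iv) \textit{Uhlmann's theorem} \cite{Uh}. Let $\phi\in\mathcal E_1\otimes\cH'$ and $\psi\in\mathcal E_2\otimes\cH'$ be unit vectors, with $\dim\mathcal E_1\le\dim\mathcal E_2<\infty$. If their reduced states on $\cH'$ are at norm distance at most $\epsilon^2$, then $\norm{W\phi-\psi}\le\epsilon$ for some isometry $W:\mathcal E_1\to\mathcal E_2$.

\smallskip
The next lemma uses ideas from the proofs of the area law \cite{Ha,BH}.

\begin{lemma}\label{lem:mixing}
As functionals on $B(\cH_{<x}\otimes\cH_{\ge x+r})$,
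\[
\norm{\omega_{(-\infty,x)\cup[x+r,\infty)}-\omega_{(-\infty,x)}\otimes\omega_{[x+r,\infty)}}\le Ce^{-cr}.
\]
\end{lemma}

\begin{proof}
Take $x=0$. We claim that for every $n$, the vector $\Omega$ lies within $Ce^{-cn}$ of a vector of Schmidt rank at most $e^{Cn}$.

Fix a product vector $\phi$ with $\langle\Omega,\phi\rangle=1$. The operator $H'=H-h_{-1}$ generates the decoupled dynamics, so $e^{-itH'}\phi$ is a product vector. The unitary $\Gamma(t)=e^{-itH}e^{itH'}$ solves $\Gamma'=-i\tau_{-t}(h_{-1})\Gamma$. By (i), for $|t|\le n$ it lies within $Ce^{-n}$ of $\cA_{[-Cn,Cn]}$. Hence $e^{-itH}\phi$ lies within $Ce^{-n}$ of a vector of Schmidt rank at most $e^{Cn}$.

If $t$ is a centered Gaussian of variance $n$, then
\[
\mathbb E\,e^{-itH}\phi=e^{-nH^2/2}\phi=\Omega+O(e^{-n\Delta^2/2}).
\]
Conditioning on $|t|\le n$ changes this mean by $O(e^{-n/2})$. The average of $\lceil e^n\rceil$ independent samples differs from the mean by $O(e^{-n/2})$ in mean square. Some choice of samples therefore proves the claim.

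Let $P$ project onto the first $m\le e^{Cn}$ left Schmidt vectors $e^{(i)}$ of $\Omega$, so that $\norm{(1-P)\Omega}\le Ce^{-cn}$. If $\norm{Y}\le1$, replacing $Y$ by
\[
PYP=\sum_{i,j\le m}|e^{(i)}\rangle\langle e^{(j)}|\otimes Y_{ij},\qquad\norm{Y_{ij}}\le1,
\]
changes both expectations by at most $Ce^{-cn}$. By (ii), the two expectations of $PYP$ differ by at most $Cm^2e^{-cr}$. Now take $n$ to be a small multiple of $r$.
\end{proof}

\subsection{Transformation to a Product Vacuum}

The construction in this subsection is in the spirit of the treatment of invertible states by Kapustin, Sopenko, and Yang \cite{KSY}.

\begin{lemma}\label{lem:newton}
Let $\psi\in\cH_{\ge0}$ be a unit vector, and let $I\subset J\subset[0,\infty)$ be finite with $\norm{\psi_{I\cup J^c}-\psi_I\otimes\psi_{J^c}}\le\epsilon^2$. If $u\in\cA_I$ is unitary and $\norm{u\psi-\psi}\le\delta$, then there is $S=-S^*\in\cA_J$ with
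\[
\norm{S}\le3\delta,\qquad\norm{e^S\psi-u\psi}\le C_1(\delta^2+\epsilon),
\]
where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\chi\in\cH_I\otimes\mathcal E$ and $\chi'\in\mathcal E'\otimes\cH_{J^c}$ purify $\psi_I$ and $\psi_{J^c}$, with $\mathcal E,\mathcal E'$ of large finite dimension. By (iv), there is an isometry $W:\cH_{J\setminus I}\to\mathcal E\otimes\mathcal E'$ with $\norm{W\psi-\chi\otimes\chi'}\le\epsilon$. Put $R=W^*(|\chi\rangle\langle\chi|\otimes1)W\in\cA_J$. Every $A\in\cA_I$ commutes with $W$, so
\[
\norm{AR}\le\norm{A\chi}=\norm{A\psi},\qquad\norm{RA\psi-\psi(A)\psi}\le2\epsilon\norm{A}.
\]
Take $A=u-1$ and $a=\psi(A)$. Then $|a|\le\delta$ and $|\Re a|\le\delta^2/2$. The operator $S=AR-RA^*-i\Im a$ satisfies $\norm{S}\le3\delta$ and $S\psi=A\psi-(\Re a)\psi+O(\epsilon)$. Finally, $\norm{e^S-1-S}\le\norm{S}^2/2$.
\end{proof}

\begin{prop}\label{prop:product}
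There are $L\in\mathbb N$, a unit vector $\chi\in\cH_{[0,L)}$, and an automorphism $\gamma$ of $\cA$ commuting with translation by $L$, such that $\omega=\omega_0\circ\gamma$, where $\omega_0$ is the product of the $L$-translates of $\chi$. Moreover, if $B$ is supported in a finite interval $Y$, then $\gamma^{\pm1}(B)$ lies within $Ce^{-cr}\norm{B}$ of an observable of no larger norm supported in the $r$-neighborhood of $Y$.
\end{prop}

\begin{proof}
Let $e_0\otimes f_0$ be a Schmidt pair of $\Omega$ for the cut at $0$, with coefficient $\kappa>0$, and let $e_x\otimes f_x$ be its translates. With $p_x=|e_x\rangle\langle e_x|\otimes1$ we have $p_x\Omega=\kappa\,e_x\otimes f_x$. Thus $f_x(\cdot)=\kappa^{-2}\omega(p_x\,\cdot)$, and Lemma~\ref{lem:mixing} gives
\begin{equation}\label{eq:fmix}
\norm{(f_x)_{[x,y)\cup[y+r,\infty)}-(f_x)_{[x,y)}\otimes\omega_{[y+r,\infty)}}\le Ce^{-cr}\qquad(y\ge x).
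\end{equation}
The mirror image of this estimate holds for $e_x$.

We begin by splitting off one block. Let $L$ be large and even. Outside $[L/2,3L/2)$, both $\Omega$ and $e_L\otimes f_L$ restrict to states within $Ce^{-cL}$ of $\omega_{(-\infty,L/2)}\otimes\omega_{[3L/2,\infty)}$. By (iv), some unitary $w\in\cA_{[L/2,3L/2)}$ satisfies $w\Omega=e_L\otimes f_L+O(e^{-cL})$. Applying $\kappa^{-1}p_0$, which commutes with $w$, we find a unit vector $\chi\in\cH_{[0,L)}$ with $wf_0=\chi\otimes f_L+O(e^{-cL})$.

Put $\phi_0=wf_0$, $\psi=\chi\otimes f_L$, and $I_j=[0,2^{j+1}L)$. By \eqref{eq:fmix}, there is $c_1>0$ such that for large $L$, with $\epsilon_j=\exp(-c_12^jL)$, we have $\norm{\phi_0-\psi}\le\epsilon_0$ and
\[
\norm{(\phi_0)_{I_j^c}-\psi_{I_j^c}}\le\epsilon_j^4,\qquad
\norm{\psi_{I_j\cup I_{j+1}^c}-\psi_{I_j}\otimes\psi_{I_{j+1}^c}}\le\epsilon_j^4 .
\]
Set $C_2=5C_1+1$ and $\delta_j=C_2^{-1}(C_2\epsilon_0)^{2^j}\ge\epsilon_j$. Suppose that $\phi_j$ agrees with $\phi_0$ on $I_j^c$ and that $\norm{\phi_j-\psi}\le\delta_j$. By (iv), there is a unitary $u\in\cA_{I_j}$ with $\norm{u\psi-\phi_j}\le\epsilon_j^2$, so $\norm{u\psi-\psi}\le2\delta_j$. Lemma~\ref{lem:newton} gives $S_j\in\cA_{I_{j+1}}$ with $\norm{S_j}\le6\delta_j$ such that $\phi_{j+1}=e^{-S_j}\phi_j$ is within $C_2\delta_j^2=\delta_{j+1}$ of $\psi$. By induction, the norm limit $V=\lim_je^{-S_j}\cdots e^{-S_0}$ satisfies
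\begin{equation}\label{eq:peel}
Vwf_0=\chi\otimes f_L.
\end{equation}

Next we repeat this operation along the chain. Call $[kL,(k+1)L)$ the $k$-th cell, and measure distances in cells. Let $w_k$, $V_k$, $S_{k,j}$ be the translates of $w$, $V$, $S_j$ by $k$ cells. The $w_k$ have disjoint supports, so $\beta_k=\Ad\prod_{i\ge k}w_i$ is an automorphism for each $k\in\Z\cup\{-\infty\}$. We call the unitaries $\beta_{k+1}(e^{-S_{k,j}})$ \textit{gates}. The gate $u$ with index $(k,j)$ is supported in the interval of cells $Z_u=[k,k+2^{j+2}]$, and $\norm{u-1}\le6\delta_j$. We now fix $L$ so large that for every cell $x$,
\begin{equation}\label{eq:small}
\sum_{u:\,x\in Z_u}\norm{u-1}\,|Z_u|e^{|Z_u|}\le\frac14.
\end{equation}

Let $U=u_n\cdots u_1$ be a product of distinct gates or their inverses, in any order. We claim that for $A\in\cA_Z$ and $B\in\cA_Y$,
\begin{equation}\label{eq:circuit}
\norm{[A,UBU^*]}\le4\norm{A}\norm{B}\sum_{x\in Z}e^{-d(x,Y)}.
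\end{equation}
Let $B^{(i)}$ be $B$ conjugated by the first $i$ factors. In passing from $i-1$ to $i$, the norm of $[A,B^{(i)}]$ is unchanged if $Z_{u_i}\cap Z=\emptyset$. Otherwise it grows by at most $2\norm{A}\norm{[u_i-1,B^{(i-1)}]}$. By induction on $n$ and \eqref{eq:small}, the total growth is at most half the right-hand side of \eqref{eq:circuit}. So is $\norm{[A,B]}$, and the claim follows.

By \eqref{eq:circuit}, inserting one more gate $u$ anywhere in $U$ changes $UBU^*$ by at most $4\norm{u-1}\norm{B}\sum_{x\in Z_u}e^{-d(x,Y)}$. For finite $Y$ this is summable over $u$. Order the gates lexicographically, with larger indices to the left. Then conjugation by finite ordered products, and by their inverses, converges pointwise to an automorphism $\alpha$ and its inverse. Put $\gamma=\alpha\circ\beta_{-\infty}$. It commutes with translation by one cell, and \eqref{eq:circuit} gives the locality statement.

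It remains to identify the state. Consider
\[
\gamma_{m,n}=\beta_{n+1}\circ\Ad(V_nw_n\cdots V_mw_m)=\Ad\bigl(\beta_{n+1}(V_n)\cdots\beta_{m+1}(V_m)\bigr)\circ\beta_m.
\]
If $B$ is supported in the cells $[m,n]$, then the first expression and \eqref{eq:peel} give $f_{mL}(\gamma_{m,n}^{-1}(B))=\omega_0(B)$. Let $m\to-\infty$ and $n\to\infty$. By the second expression, $\gamma_{m,n}^{-1}(B)\to\gamma^{-1}(B)$ in norm. By \eqref{eq:fmix}, $f_{mL}\to\omega$ on local observables. Hence $\omega\circ\gamma^{-1}=\omega_0$.
\end{proof}

\subsection{The Direct Integral Representation}

For the rest of this section each cell counts as one site, and $T$ is the unitary translation by one cell. We identify $\cH$ with the GNS space of $\omega_0$, on which an observable $B$ of the original chain acts as $\gamma(B)$. Choose an orthonormal basis of the cell space containing $|0\rangle=\chi$. Then $\cH$ has an orthonormal basis of finitely supported configurations $s$, and $\Omega$ is the empty one. Let $\cD$ be their linear span. For a finite interval $I$, let $q_I=1-|0\rangle\langle0|_I$ be the projection onto the configurations whose support meets $I$.

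\begin{lemma}\label{lem:normal}
There is a translation covariant family $\Psi_I=\Psi_I^*\in\cA_I$, indexed by finite intervals, such that
\[
\norm{\Psi_I}\le Ce^{-c|I|},\qquad\Psi_I=q_I\Psi_Iq_I,
\]
and $H=\sum_I\Psi_I$ on $\cD$, which is a core for $H$. The only translation invariant state that vanishes on $\Psi^0=\sum_{\min I=0}\Psi_I$ is $\omega_0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:product}, we can regroup $\sum_x\gamma(h_x)$ as $\sum_I\Phi_I$, with $\Phi_I\in\cA_I$ self-adjoint, covariant, and exponentially small in $|I|$. For local $A$, the elements $\gamma^{\pm1}(A)$ are sums of local terms with linearly growing supports and exponentially decaying norms. Therefore $HA\Omega=\sum_I[\Phi_I,A]\Omega$. For the same reason, the graph closure of $\cD$ contains $\gamma(A)\Omega$ for all local $A$, and these vectors form a core \cite[Section 6.2.1]{BR}.

Let $\phi_{I,J}\in\cH_J$ be the component of $\Phi_I\Omega$ along the configurations whose support has convex hull $J$. It vanishes unless $J\subset I$. For such a configuration $s$, the identity $\langle\Omega,HA\Omega\rangle=0$ with $A=|0\rangle\langle s|_J$ reads $\sum_I\langle s,\Phi_I\Omega\rangle=0$. Thus $\sum_I\phi_{I,J}=0$ for each $J$. Put
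\[
\Psi_I=\Phi_I-\omega_0(\Phi_I)-\sum_{J\subset I}\bigl(|\phi_{I,J}\rangle\langle0|_J+|0\rangle\langle\phi_{I,J}|_J\bigr).
\]
Then $\Psi_I\Omega=0$, so $\Psi_I=q_I\Psi_Iq_I$. The terms indexed by $J$ cancel when summed over $I$, and all sums converge absolutely in a commutator with a local $A$. Hence $HA\Omega=\sum_I[\Psi_I,A]\Omega=\sum_I\Psi_IA\Omega$.

By the same cancellation, for a translation invariant $\rho$ the number $\rho(\Psi^0)$ is the energy per cell of $\rho\circ\gamma$ minus that of $\omega$. The last statement now follows from (G1).
\end{proof}

On $\Omega^\perp$, define multiplication operators by
\[
X(s)=\min\supp s,\qquad D(s)=\max\supp s-\min\supp s.
\]
Let $\cK=\operatorname{Ran}1_{X=0}$, so that $\Omega^\perp=\bigoplus_nT^n\cK\cong\ell^2(\Z;\cK)$. In this decomposition,
\[
(H\psi)_n=\sum_ma_m\psi_{n-m},\qquad a_m=T^{-m}1_{X=m}H|_{\cK}.
\]

If $\langle s',\Psi_Is\rangle\ne0$, then $s$ and $s'$ agree outside $I$ and both supports meet $I$. Consequently, \textit{$\Psi_I$ can move an endpoint of the support only from one point of $I$ to another.} This gives
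\[
\norm{a_m}\le\sum_{I\ni0,m}\norm{\Psi_I}\le Ce^{-c|m|}\qquad(m\neq0).
\]
Subtracting these bounded terms from $H$ shows that $a_0$ is essentially self-adjoint on $\cD\cap\cK$. The Fourier transform $\hat\psi(\theta)=\sum_ne^{-in\theta}\psi_n$ turns $X$ into $i\partial_\theta$ and gives
\[
H|_{\Omega^\perp}\cong\int_{[0,2\pi)}^{\oplus}H_\theta\,\frac{d\theta}{2\pi},\qquad H_\theta=\sum_ma_me^{-im\theta}.
\]
Here $H_\theta-a_0$ is bounded and analytic in $\theta$, and $\Sigma=\bigcup_\theta\spec(H_\theta)$.

We also write $H_\theta=\sum_mb_m$, where $b_m$ changes $D$ by $m$. On the subspace $D=r$ of $\cK$, only intervals $I$ that meet $\{0,r\}$ and have $|I|>|m|$ contribute to $b_m$ with $m\ne0$. Each contributes to at most $|I|+1$ of the blocks $a_n$. Hence
\begin{equation}\label{eq:bm}
\norm{b_m}\le Ce^{-c|m|}\qquad(m\ne0).
\end{equation}

Unlike the fibers in \cite{DLY}, the $H_\theta$ act on an infinite-dimensional space. The following analogue of the HVZ theorem locates their essential spectrum. Its proof adapts the usual localization argument for $N$-body operators \cite{CFKS}.

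\begin{lemma}\label{lem:hvz}
For every $\theta$, we have $\spec_{\mathrm{ess}}(H_\theta)\subset\Sigma+\Sigma$.
\end{lemma}

\begin{proof}
Let $E\in\spec_{\mathrm{ess}}(H_\theta)$, with a weakly null Weyl sequence $u_i\in\cD\cap\cK$. Fix $\ell\in\mathbb N$; the constants below do not depend on it. The function $g=\ell^{-1/2}1_{[0,\ell)}$ satisfies
\[
\sum_n|g(n)-g(n+m)|^2\le2|m|/\ell.
\]
The operators $g_j=g(D-j)$ satisfy $\sum_jg_j^2=1$. By \eqref{eq:bm} and Minkowski's inequality,
\[
\sum_j\norm{[H_\theta,g_j]u_i}^2\le C/\ell.
\]
Since $1_{D\le R}$ has finite rank on $\cK$, we have $\sum_{j\ge R}\norm{g_ju_i}^2\to1$ for each $R$. So for arbitrarily large $j$ there is a unit vector $u\in\cK$, supported on $j\le D<j+\ell$, with $\norm{(H_\theta-E)u}\le C\ell^{-1/2}$. By the decay of $a_m$, the unit vector $\psi=\sum_ng(n)e^{in\theta}T^nu\in\cD$ satisfies
\[
\norm{(H-E)\psi}\le C\ell^{-1/2}.
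\]
Its configurations have left endpoint in $[0,\ell)$ and right endpoint in $[j,j+2\ell)$.

Consider the states $\rho_j=j^{-1}\sum_{x=0}^{j-1}\langle\psi,T^x(\cdot)T^{-x}\psi\rangle$. Since $\Psi_I\psi=0$ unless $I$ meets $[0,j+2\ell)$, we have
\[
j\rho_j(\Psi^0)=\langle\psi,H\psi\rangle+O(\ell).
\]
As $j\to\infty$, every weak-$*$ limit point of $\rho_j$ is thus translation invariant and vanishes on $\Psi^0$. By Lemma~\ref{lem:normal}, $\rho_j\to\omega_0$. The positive observable $\nu=\sum_{I\ni0}\norm{\Psi_I}q_I$ has $\omega_0(\nu)=0$. For large $j$ there is therefore $x\in[\ell,j]$ with
\[
\sum_{I\ni x}\norm{\Psi_I}\norm{q_I\psi}^2\le1/\ell.
\]

Cut each configuration at $x$; that is, define an isometry $W:\cH\to\cH\otimes\cH$ by $Ws=s1_{(-\infty,x)}\otimes s1_{[x,\infty)}$. Then $W\psi\in\Omega^\perp\otimes\Omega^\perp$. The operator $(\Psi_I\otimes1+1\otimes\Psi_I)W-W\Psi_I$ is zero if $x\notin I$, and it always vanishes on the kernel of $q_I$. Hence
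\[
\norm{(H\otimes1+1\otimes H-E)W\psi}\le C\ell^{-1/2}+3\sum_{I\ni x}\norm{\Psi_I}\norm{q_I\psi}\le C\ell^{-1/2}.
\]
The spectrum of $H\otimes1+1\otimes H$ on $\Omega^\perp\otimes\Omega^\perp$ is the closed set $\Sigma+\Sigma$, and $\ell$ was arbitrary.
\end{proof}

\section{Ballistic Transport for Gapped Chains}\label{sec:ballistic}

\subsection{Countable Spectrum and the Correlation Length}

In this subsection we work on the original lattice. The potential theory we use can be found in \cite{Ra,Kl}.

\begin{prop}\label{prop:capacity}
If $R>0$ and $\Sigma\cap[0,R)$ is countable, then $e^{-1/\xi}\le8K/R$. In particular, if $\Sigma$ is countable, then $\xi=0$.
\end{prop}

\begin{proof}
Let $A,B$ be local, with norms at most $1$ and $\omega(A)=\omega(B)=0$. Put $S=\Sigma\cup(-\Sigma)$ and
\[
F_x(z)=\langle A^*\Omega,(H-z)^{-1}B_x\Omega\rangle+\langle B_x^*\Omega,(H+z)^{-1}A\Omega\rangle.
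\]
This function is holomorphic on the connected set $\C\setminus S$, and $|F_x(z)|\le2/\operatorname{dist}(z,S)$. For $\pm\Im z>0$,
\[
F_x(z)=i\int_0^{\pm\infty}e^{itz}\,\omega([\tau_t(A),B_x])\,dt.
\]
Let $r=x-O(1)$ be the distance between intervals supporting $A$ and $B_x$. By \eqref{eq:LR},
\begin{equation}\label{eq:Fbound}
|F_x(z)|\le2\sum_{n\ge r}\frac{K^n}{|\Im z|^{n+1}}\qquad(|\Im z|>K).
\end{equation}

Let $u$ be the upper semicontinuous regularization of $\limsup_{x\to\infty}x^{-1}\log|F_x|$. It is subharmonic on $\C\setminus S$, or identically $-\infty$. We have $u\le0$, which together with \eqref{eq:Fbound} gives
\begin{equation}\label{eq:ubound}
u(z)\le\log\frac{K}{|\Im z|}\qquad(z\notin\R).
\end{equation}

The set $S\cap\{|z|<R\}$ is countable and relatively closed, hence removable for subharmonic functions that are bounded above. So $u$ extends subharmonically to the disk $|z|<R$. Let $R'<R$. For $|z|\le R'/2$, the Poisson kernel of the disk of radius $R'$ is at most $3$, and \eqref{eq:ubound} yields
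\[
u(z)\le\log\frac{K}{R'}+3\int_0^{2\pi}\log\frac1{|\sin\varphi|}\,\frac{d\varphi}{2\pi}=\log\frac{8K}{R'}.
\]
For $|\Im z|\ge R'/4$ the same bound follows directly from \eqref{eq:ubound}. It therefore holds on a neighborhood of the imaginary axis. With $Y=\max(R,2K)$, Hartogs' lemma gives
\[
\limsup_{x\to\infty}\ \sup_{|y|\le Y}|F_x(iy)|^{1/x}\le8K/R'.
\]
By \eqref{eq:Fbound}, we also have $\int_{|y|>Y}|F_x(iy)|\,dy\le C(K/R)^r$.

Finally, $\int_{-M}^M(E\pm iy)^{-1}dy=2\arctan(M/E)$ for $E>0$. The spectral theorem thus gives, for large $x$,
\[
\int_\R F_x(iy)\,dy=\pi\,\omega(AB_x+B_xA)=2\pi\,\omega(AB_x).
\]
Hence $\limsup_x|\omega(AB_x)|^{1/x}\le8K/R'$. Let $R'\uparrow R$.
\end{proof}

\subsection{Lower Bounds on the Lieb-Robinson Velocity}

\begin{prop}\label{prop:band}
If $\xi>0$, then on some open interval there are a nonconstant analytic function $\lambda(\theta)<16Ke^{1/\xi}$ and analytic unit vectors $u(\theta)\in\cK$ with $H_\theta u(\theta)=\lambda(\theta)u(\theta)$.
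\end{prop}

\begin{proof}
Let $E_*=\sup\{R:\Sigma\cap[0,R)\text{ is countable}\}$. By Proposition~\ref{prop:capacity},
\[
\Delta\le E_*\le8Ke^{1/\xi}.
\]
The set $\Sigma\cap[0,E_*)$ is countable, while $\Sigma\cap[0,E_*+\Delta)$ is not. Since $\Sigma\subset[\Delta,\infty)$, a point of $\Sigma+\Sigma$ below $E_*+\Delta$ is a sum of two points of $\Sigma\cap[0,E_*)$. There are only countably many such sums. Hence
\[
\Sigma'=\bigl(\Sigma\cap[0,E_*+\Delta)\bigr)\setminus(\Sigma+\Sigma)
\]
is uncountable.

By Lemma~\ref{lem:hvz}, each $E\in\Sigma'\cap\spec(H_\theta)$ is an isolated eigenvalue of $H_\theta$ of finite multiplicity. By analytic perturbation theory \cite[Chapter VII]{Kato}, the pair $(\theta,E)$ has a neighborhood in which the spectrum of the fibers is a finite union of graphs of analytic functions, with analytic normalized eigenvectors. We may assume that these functions stay below $E_*+\Delta\le2E_*$. Countably many such neighborhoods cover all the pairs $(\theta,E)$. If all the functions were constant, $\Sigma'$ would be countable.
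\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gapped}]
Take $\lambda$ and $u$ from Proposition~\ref{prop:band}, a point $\theta_0$ with $v=\lambda'(\theta_0)\ne0$, and $0<\epsilon<|v|/3$. Define a unit vector $\phi\in\Omega^\perp$ by $\hat\phi(\theta)=g(\theta)u(\theta)$, where $g$ is smooth and supported in a small interval on which $|\lambda'-v|\le\epsilon$. The spectral measure of $\phi$ is the image of $|g|^2\,d\theta/2\pi$ under $\lambda$. It is absolutely continuous, which proves (b).

The Fourier transform of $e^{-itH}\phi$ is $e^{-it\lambda}\hat\phi$, and $X$ acts as $i\partial_\theta$. Hence
\[
\norm{(X-vt)e^{-itH}\phi}\le\epsilon|t|+\norm{X\phi}.
\]
For the interval of cells $I_t=\{n:|n-vt|\le2\epsilon|t|\}$, this implies
\[
\norm{1_{X\notin I_t}e^{-itH}\phi}\le\tfrac12+o(1)\qquad(|t|\to\infty).
\]
Since $1_{X\in I_t}\le q_{I_t}$, we obtain $\norm{q_{I_t}e^{-itH}\phi}\ge\frac12-o(1)$.

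Choose a local observable $A$ of the original chain with $\norm{\gamma(A)\Omega-\phi}\le1/8$. Because $q_{I_t}\Omega=0$,
\[
\norm{[\tau_{-t}(A),\gamma^{-1}(q_{I_t})]}\ge\norm{q_{I_t}e^{-itH}\gamma(A)\Omega}\ge\tfrac38-o(1).
\]
By Proposition~\ref{prop:product}, $\gamma^{-1}(q_{I_t})$ differs by $o(1)$ from an observable $B$ with $\norm{B}\le1$, supported within $|t|^{1/2}$ cells of $I_t$. So for large $|t|$, the estimate \eqref{eq:ballistic} holds with $4A$ in place of $A$ and with $v_0=L(|v|-3\epsilon)$. This proves (a).
\end{proof}

\section{The XYZ Chain in a Magnetic Field}\label{sec:xyz}

Being ballistic, and having $\vLR>0$, are unaffected by a global spin rotation and by multiplication of $H$ by a nonzero real number. Using these symmetries, almost every chain \eqref{eq:xyz} can be made ferromagnetic in the sense of Suzuki and Fisher \cite{SF}.

That the Lee-Yang property produces a spectral gap was shown recently in \cite{RT,BGLW}. We also need (G1), as well as analyticity in all six parameters, so we give a proof that yields all three. The use of subharmonicity to propagate bounds through a zero-free region goes back to Penrose and Lebowitz \cite{PL}.

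\subsection{Zero-Free Regions}

From now on $L\ge3$ is the length of a ring $\Z_L$. Write $p=(J_1,J_2,J_3,b_1,b_2,b_3)$ and $N=\sum_x(1-\sigma^3_x)/2$. Let $H_L(p)$ be the Hamiltonian \eqref{eq:xyz} on $\Z_L$, with a constant added so that the $b_3$ term is $2b_3N$. For an operator $M$ on a set of spins, put
\[
M(z,w)=\sum_{s,s'}\langle s|M|s'\rangle\prod_xz_x^{s_x}w_x^{s'_x},
\]
where $s_x,s'_x\in\{0,1\}$ and $s_x=0$ means $\sigma^3_x=1$. We call $M$ \textit{$R$-stable} if $M(z,w)\ne0$ whenever all $|z_x|,|w_x|<R$.

We use the following results of Asano \cite{As} and Suzuki and Fisher \cite{SF}, in the form given in \cite[Lemma 1, Corollary 1, Fact 1]{WBGL}.
\begin{enumerate}
\item[(S1)] For $R\ge1$, nonzero products and nonzero limits of $R$-stable operators are $R$-stable. If $M$ is $R$-stable, $M'$ is $R'$-stable, and $RR'>1$, then $\tr(MM')\ne0$.
\item[(S2)] If $p$ is real, $J_3\ge\max(|J_1|,|J_2|)$, and $b_3=0$, then $e^{-tH_L(p)}$ is $1$-stable for all $t>0$.
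\end{enumerate}
Multiplication by $e^{-2tb_3N}$ only rescales variables. By the Trotter formula, (S2) therefore extends to complex $b_3$ with $\Re b_3\ge0$.

\begin{lemma}\label{lem:largefield}
There is $\delta>0$ such that $e^{-H_L(p)}$ is $2$-stable for all $L$ and all complex $p$ with $|J_1|,|J_2|,|J_3|,|b_1|,|b_2|<\delta$ and $\Re b_3>2$.
\end{lemma}

\begin{proof}
Write $H_L=2b_3N+\sum_xv_x$, where $v_x$ acts on the bond $\{x,x+1\}$ and $\norm{v_x}\le5\delta$. In the Dyson series for $e^{-H_L}$, collect the terms in which exactly the bonds of a set $S$ occur. Their sum has norm at most $(e^{5\delta}-1)^{|S|}$, and it factorizes over the connected components of $S$ and the untouched sites.

Let all $|z_x|,|w_x|<2$. Then $|1+e^{-2b_3}z_xw_x|\ge1/2$, and $|M(z,w)|\le5^k\norm{M}$ for an operator $M$ on $k$ sites. Hence
\[
e^{-H_L}(z,w)=Q(\Z_L)\prod_x(1+e^{-2b_3}z_xw_x),\qquad Q(U)=\sum_{\{S_i\}}\prod_i\rho(S_i).
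\]
The sum runs over families of vertex-disjoint connected sets of bonds inside $U$, and for small $\delta$,
\[
|\rho(S)|\le10^{|S|+1}(e^{5\delta}-1)^{|S|}\le20^{-|S|}.
\]

We show by induction on $|U|$ that $|Q(U)/Q(U\setminus\{x\})-1|\le1/2$ for $x\in U$. At most $k+1$ connected sets of $k$ bonds touch $x$, and each covers at most $k$ further sites. By the induction hypothesis, removing a site at most doubles $|Q|$. The quantity in question is thus at most $\sum_{k\ge1}(k+1)2^k20^{-k}<1/2$. In particular, $Q(\Z_L)\neq0$.
\end{proof}

With this $\delta$, define
\[
\cP=\{p\in\R^6:\ |J_1|,|J_2|<J_3<\delta,\ \ |b_1|,|b_2|<\delta,\ \ b_3>0\}.
\]
Since $H$ may be rescaled, $\delta$ does not play the role of a small parameter.

\begin{lemma}\label{lem:slack}
For each $p\in\cP$, there are a ball $U_p\subset\C^6$ centered at $p$ and $R_p>1$ such that $e^{-H_L(p')}$ is $R_p$-stable for all $p'\in U_p$ and all $L$.
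\end{lemma}

\begin{proof}
We use the cross theorem of Siciak and Zahariuta \cite[Section 5.4]{JP}. Let $G_1,G_2$ be convex domains, let $A_i\subset G_i$ be locally pluriregular, and let $\eta_i$ be the regularized relative extremal function of $A_i$ in $G_i$. Thus $\eta_i$ is plurisubharmonic, $0\le\eta_i<1$, and $\eta_i=0$ on $A_i$. The theorem states that a separately holomorphic function on $(A_1\times G_2)\cup(G_1\times A_2)$ extends holomorphically to the open set $\hat G=\{\eta_1+\eta_2<1\}$.

Write $p=(\tilde p,b_3)$, and let $\tilde\cP\subset\R^5$ be the projection of $\cP$, which is open. Take
\begin{align*}
G_1&=\{\Re b_3>0\},&A_1&=\{\Re b_3>2\},\\
G_2&=\{(\tilde p,\zeta)\in\C^6:|\tilde p_i|<\delta,\ |\zeta|<2\},&A_2&=\tilde\cP\times\{|\zeta|<1\}.
\end{align*}
Here $\eta_1=\max(0,1-\Re b_3/2)$. Increasing $\Re b_3$ leads from any point of $\hat G$ into $A_1\times G_2$, so $\hat G$ is connected.

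Fix $L$ and $z,w$ in the closed unit polydisk. The entire function $f(p,\zeta)=e^{-H_L(p)}(\zeta z,\zeta w)$ has no zeros on $A_1\times G_2$ by Lemma~\ref{lem:largefield}, and none on $G_1\times A_2$ by (S2). So $1/f$ extends holomorphically to $\hat G$. By the identity theorem, $f$ has no zeros in $\hat G$. Note that $\hat G$ does not depend on $L,z,w$.

For $\tilde p\in\tilde\cP$, the maximum principle in $\zeta$ gives $\eta_2(\tilde p,\zeta)\le\log^+|\zeta|/\log2$. Hence the open set $\hat G$ contains $\{p\}\times\{|\zeta|\le1\}$ for each $p\in\cP$. By compactness it contains a set of the form $U_p\times\{|\zeta|<R_p\}$ with $R_p>1$.
\end{proof}

If $O$ acts on $k$ sites and $\norm{O}$ is small enough, depending only on $k$ and $r<1$, then $1+O$ is $r$-stable. Take $r=R_p^{-1/2}$ and apply (S1). We obtain $s_0=s_0(p,k)>0$ such that
\begin{equation}\label{eq:insert}
\tr\Bigl(e^{-nH_L(p')}\prod_i(1+O_i)\Bigr)\ne0\qquad(n\in\mathbb N,\ p'\in U_p)
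\end{equation}
whenever the $O_i$ act on disjoint sets of at most $k$ sites and $\norm{O_i}\le s_0$.

\subsection{The Ground State}

Let $\langle\cdot\rangle_{n,L}$ denote the Gibbs functional of $H_L$ at inverse temperature $n$. The set $\mathcal U=\bigcup_{p\in\cP}U_p$ is open and connected. The uniqueness argument below is close to one used by Tasaki \cite{Ta} for the spin-$1$ Heisenberg chain.

\begin{prop}\label{prop:LY}
For each $p\in\cP$ the chain \eqref{eq:xyz} is gapped. If $\omega_p$ denotes its ground state, then the functions
\[
C_x(p)=\omega_p(\sigma^3_0\sigma^3_x)-\omega_p(\sigma^3_0)^2
\]
extend holomorphically to $\mathcal U$ and are locally bounded there, uniformly in $x$.
\end{prop}

\begin{proof}
Fix $p\in\cP$, and put $R=R_p$, $M=e^{-H_L}$, and $Z_n(\zeta)=\tr\bigl((M\zeta^N)^n\bigr)$. For $0<|\zeta|<R^2$, the operator $\zeta^{N/2}M\zeta^{N/2}$ is stable with a radius larger than $1$. So $Z_n(\zeta)\ne0$ by (S1). On the same disk $|Z_n|\le e^{CnL}$, while $Z_n(0)=\langle0|M|0\rangle^n\ge e^{-CnL}$ by Jensen's inequality. The Borel-Carath\'eodory inequality gives $|\log Z_n(\zeta)|\le CnL$ for $|\zeta|\le R$.

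At $\zeta=0$ the matrix $M\zeta^N$ has rank one and a nonzero eigenvalue. For small $\zeta$, all but one of its eigenvalues are therefore $O(\zeta)$. It follows that $2\log Z_n-\log Z_{2n}$ vanishes to order $n$ at $0$. By the Schwarz lemma, its value at $\zeta=1$ is at most $CnLR^{-n}$. If $E_L$ is the ground state energy, then $Z_{2n}(1)\le e^{-nE_L}Z_n(1)$. Hence
\begin{equation}\label{eq:entropy}
\log\tr e^{-n(H_L-E_L)}\le CnLR^{-n}.
\end{equation}
Letting $n\to\infty$, we see that $H_L$ has a unique ground state $\omega_L$ and a gap of at least $\log R$. From now on, $n=\lfloor\sqrt L\rfloor$ and $L\to\infty$ along the factorials. By \eqref{eq:entropy}, $\norm{\langle\cdot\rangle_{n,L}-\omega_L}\to0$.

Let $e$ be the minimal energy per site among periodic states, and let $\omega'$ be any periodic minimizer; one exists by averaging and compactness. Let $O$ be local and self-adjoint. Choose a period $k$ of $\omega'$ such that $O$ is supported in $k$ consecutive sites. For $L=km$, let $O_1,\dots,O_m$ be consecutive translates of $O$ by multiples of $k$. Regard the restriction of $\omega'$ to the corresponding $L$ sites as a state on the ring. Then $\omega'(H_L)\le Le+C$. Tiling $\Z$ with copies of $\omega_L$ shows that $Le\le E_L+C$.

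By \eqref{eq:insert}, the function
\[
\varphi(s)=m^{-1}\log\bigl\langle e^{s\sum_iO_i}\bigr\rangle_{n,L}
\]
is holomorphic in a disk independent of $L$, and $\Re\varphi(s)\le|s|\norm{O}$. Thus $\varphi(s)\le s\langle O\rangle_{n,L}+Cs^2$ for small real $s$. On the other hand, the Golden-Thompson inequality and the Gibbs variational principle give
\[
\log\tr\bigl(e^{-nH_L}e^{s\sum_iO_i}\bigr)\ge-n\omega'(H_L)+sm\,\omega'(O).
\]
Combining this with \eqref{eq:entropy}, we obtain
\[
\varphi(s)\ge s\omega'(O)-m^{-1}(Cn+CnLR^{-n})=s\omega'(O)-o(1).
\]
Using both signs of $s$, and then letting $s\to0$, we conclude that $\omega_L(O)\to\omega'(O)$. This determines $\omega'$ and proves (G1). The finite-volume gap inequality passes to the limit and gives (G2).

Finally, let $O$ be $\sigma^3_0$ or $\sigma^3_0\sigma^3_x$. By \eqref{eq:insert}, $\langle O\rangle_{n,L}$ is holomorphic on $U_p$, and $1+s\langle O\rangle_{n,L}\neq0$ there for all complex $|s|\le s_0(p,2)$. So $|\langle O\rangle_{n,L}|\le1/s_0(p,2)$ on $U_p$. These functions converge on $\cP$, which is a set of uniqueness in $\mathcal U$. By Vitali's theorem they converge on $\mathcal U$.
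\end{proof}

\subsection{Lower Bounds on Correlations}

\begin{lemma}\label{lem:FK}
If $p=(0,0,J,g,0,b)\in\cP$ and $g>0$, then there is $c>0$ such that $C_x(p)\ge c^{x+1}$ for all $x\ge1$.
\end{lemma}

\begin{proof}
Fix $n\ge5$ and $L>x+2$. By the Trotter formula, the truncated correlation of $\sigma^3_0$ and $\sigma^3_x$ in $\langle\cdot\rangle_{n,L}$ is the limit, as $k\to\infty$, of that of the spins at $o=(0,0)$ and $o'=(x,0)$ in a classical Ising ferromagnet on $\Z_L\times\Z_{nk}$.

We use its random-cluster representation with a ghost vertex $\mathfrak g$ \cite{Gr}. The edge parameters are $1-e^{-2J/k}$ on horizontal edges, $1-e^{-2b/k}$ on ghost edges, and $1-\tanh(g/k)$ on vertical edges. By the FKG inequality, the truncated correlation satisfies
\[
\mathbb P(o\leftrightarrow o')-\mathbb P(o\leftrightarrow\mathfrak g)\,\mathbb P(o'\leftrightarrow\mathfrak g)\ \ge\ \mathbb P(o\leftrightarrow o',\ o\not\leftrightarrow\mathfrak g).
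\]

Call a horizontal or ghost edge \textit{marked} if it is open, and a vertical edge marked if it is closed. Given all other edges, an edge with parameter $q$ is open with probability $q$ or $q/(2-q)$. Hence every edge is marked with conditional probability between $c/k$ and $C/k$.

At most $C(x+1)k$ edges touch the box $[0,x]\times[-2k,2k]$. Require that among them exactly the following are marked:
\begin{itemize}
\item one horizontal edge between each pair of adjacent columns of the box, at a height in $[-k,k]$;
\item in each column of the box, one vertical edge between the heights $k$ and $2k$, and one between $-2k$ and $-k$.
\end{itemize}
In every such pattern, $o\leftrightarrow o'$ and $o\not\leftrightarrow\mathfrak g$. There are at least $k^{3x+2}$ patterns. Each has probability at least $(c/k)^{3x+2}(1-C/k)^{C(x+1)k}$. The total probability is thus at least $c^{x+1}$, with a new constant $c$ independent of $n$, $L$, and large $k$. Let $k\to\infty$, and then take the limit used in the proof of Proposition~\ref{prop:LY}.
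\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
If $Jg=0$, all terms of $H$ commute. Supports then grow by at most one site in each direction, and \eqref{eq:vLR} holds with $v=0$.

Suppose that $Jgb\ne0$. Changing the sign of $H$ and rotating by $\pi$ about the first or third axis, we may assume that $J,g,b>0$. After rescaling, the parameters lie in $\cP$. The chain is gapped by Proposition~\ref{prop:LY}, and $\xi>0$ by Lemma~\ref{lem:FK}. So Theorem~\ref{thm:gapped} applies.

The remaining case $Jg\neq0$, $b=0$ is free. On a finite interval, the Majorana operators
\[
\psi_{2x}=\Bigl(\prod_{y<x}\sigma^1_y\Bigr)\sigma^3_x,\qquad\psi_{2x+1}=\Bigl(\prod_{y<x}\sigma^1_y\Bigr)\sigma^2_x
\]
evolve linearly. The generator is a truncation of a $2$-periodic Jacobi matrix with off-diagonal entries of moduli $2|g|$ and $2|J|$. The norm of $[\tau^{(\Lambda)}_t(\psi_k),\sigma^1_x]$ is at least twice the modulus of the coefficient of $\psi_{2x}$, or of $\psi_{2x+1}$, in $\tau^{(\Lambda)}_t(\psi_k)$. By \cite[Corollary 2.3]{DLY}, for all large $t$ the infinite-volume propagator has an entry of modulus at least $ct^{-1/2}$ at distance at least $ct$ from the diagonal. Reversing time if necessary, we may take it on the side with $2x>k$. Letting $\Lambda\uparrow\Z$ in \eqref{eq:vLR} gives $\vLR>0$.
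\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xyz}]
On $\mathcal U$, put
\[
u=\limsup_{x\to\infty}x^{-1}\log|C_x|,
\]
and let $u^*$ be its upper semicontinuous regularization. By Proposition~\ref{prop:LY}, $u^*$ is plurisubharmonic or identically $-\infty$. Lemma~\ref{lem:FK} excludes the second possibility. So $\{u^*=-\infty\}$ is pluripolar. The set $\{u<u^*\}$ is pluripolar by the theorem of Bedford and Taylor on negligible sets \cite{BT}.

Hence $\{u=-\infty\}$ is pluripolar, and it meets $\R^6$ in a set of Lebesgue measure zero. For every other $p\in\cP$, the chain is gapped and $\xi>0$. It is therefore ballistic by Theorem~\ref{thm:gapped}.

Now let $p\in\R^6$ have distinct $|J_1|,|J_2|,|J_3|$ and nonzero $b_1,b_2,b_3$. A cyclic permutation of the axes makes $|J_3|$ the largest coupling. A change of the sign of $H$ makes $J_3>0$, and a rotation by $\pi$ about the first axis makes $b_3>0$. Division by a large integer then moves $p$ into $\cP$. Only countably many invertible linear maps occur here, and all of them preserve the property of being ballistic. The exceptional set in $\R^6$ thus has measure zero.
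\end{proof}

\subsection{Concluding Remarks}

Theorem~\ref{thm:gapped} is not restricted to spin $1/2$ or to ferromagnets. It applies, for example, to the AKLT chain \cite{AKLT}, whose unique gapped ground state has correlations decaying like $3^{-x}$.

We expect that a chain of the form \eqref{eq:xyz} has $\vLR=0$ only if its terms commute, but we have not proved this. Two sets of measure zero remain: the boundary of the Lee-Yang region, and the possible points inside it with $\xi=0$. Our proof also gives no numerical value for $v_0$. Finally, the signals in \eqref{eq:ballistic} are carried by finite-energy excitations of the ground state of $H$ or of $-H$. This suffices for the operator norm in \eqref{eq:vLR}, but it says nothing about operator spreading at infinite temperature.

\end{document}
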